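\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\RSD}{\mathrm{RSD}}
\newcommand{\CV}{\mathrm{CV}}

\title{Closing Votes: Improving on Random Serial Dictatorship\\ in Two-sided Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether random serial dictatorship can be improved upon in two-sided matching without weakening the incentives of either side. We show that it can if and only if there are at least four couples. The improving mechanism is strategy-proof, ex-post efficient and symmetric. At every profile it gives every agent a lottery that is at least as good in the sense of stochastic dominance, and in large markets it is strictly better for almost every agent at almost every profile. The same construction improves on random serial dictatorship in roommate problems with eight or more agents. With at most three couples, no strategy-proof and ex-post efficient mechanism can be improved upon. We also show that in balanced house allocation, where the question remains open, no improvement can be confined to three agents.
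\end{abstract}

\section{Introduction}

\citet{zhou1990} showed that no mechanism for allocating houses is strategy-proof, symmetric and ex-ante efficient. He asked whether random serial dictatorship (RSD), which is only ex-post efficient, is at least optimal among mechanisms with its properties. The question has bite, since RSD may choose a lottery that is stochastically dominated for all agents \citep{bm2001}, and in large markets it usually does \citep{manea2009}. The difficulty is to collect these gains without giving anyone a reason to lie.

In house allocation, the answer has so far depended on whether the market has slack. \citet{erdil2014} improved on RSD when agents may prefer to stay unassigned. \citet{bh2026} and \citet{cp2026} did so in markets with a surplus of agents or of houses. When every agent receives a house and every house is assigned, all known results are negative. RSD cannot be improved upon with five or fewer agents \citep{bh2026,cp2026}, and \citet{be2025} showed that, for any number of agents, it cannot be improved upon by a strategy-proof mechanism that is boundedly invariant.

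In this paper we settle Zhou's question for the marriage market of \citet{gs1962}, where both sides have preferences and both sides may misreport them. RSD is a natural benchmark here. Stable mechanisms are manipulable \citep{roth1982}, while RSD is strategy-proof for everyone and favors neither side. \citet{br2023} showed by an example with three couples that its lotteries can be stochastically dominated. To our knowledge it was not known whether any of this loss can be recovered by a strategy-proof mechanism. There are reasons to expect that it cannot. The market has no slack, and any change in a man's lottery changes the lotteries of women whose welfare and incentives must be respected as well.

We show that RSD can nevertheless be improved upon as soon as there are four couples. Our mechanism follows RSD until eight agents remain. Four of them then vote on an exchange of partners, which takes place with a small probability if they all want it. The mechanism is strategy-proof, ex-post efficient and symmetric. It is also boundedly invariant, so the theorem of \citet{be2025} fails in two-sided matching. The improvement is small but widespread: with uniformly random preferences, the probability that a given agent strictly gains tends to one. The construction also applies to roommate problems, where the deterministic group strategy-proof and efficient mechanisms are all sequential dictatorships \citep{ra2020}.

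A unanimous vote between two fixed alternatives is strategy-proof, and such votes appear among the building blocks in \citet{gibbard1977}. The obstacle is feasibility. The vote takes probability away from the old pairs, so RSD must form these pairs whatever the voters report, even if each of them ranks the old partner last and the new partner first. We use four further agents, the ``helpers,'' to guarantee this. Under RSD a voter can be chosen by a helper before she has had her say. With suitable helpers, each old pair is therefore sometimes the last one left. The two old pairs are left over in different matchings, and we show that these two matchings can be recombined into two efficient matchings that contain the new pairs and leave every helper's lottery unchanged. Shifting a small probability while the other agents' lotteries stay fixed is the method of \citet{erdil2014} and \citet{bh2026}. The idea of altering only the last steps of RSD, by recombining two of its runs, is used by \citet{cp2026}. In their mechanism a surplus agent makes the trade feasible. In ours the helpers do.

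Four couples are necessary. With three couples we show that no strategy-proof and ex-post efficient mechanism at all can be improved upon. The proof lets an agent who gains change her report in a way that preserves her gain, and follows such changes to a profile where no gain is possible. The same method yields a result for balanced house allocation. \citet{cp2026} showed that an improvement of RSD cannot be confined to two agents. We extend this to three agents and to every strategy-proof and ex-post efficient mechanism. We do not resolve Zhou's question for balanced house allocation in general, nor for roommate problems with exactly six agents.

The next section contains the definitions. We then state the results and construct the mechanism, discuss the axioms, and turn to house allocation. The longer proofs are in the appendix.

\section{Preliminaries}

Let $N$ be a set of $2n$ agents. In a \textbf{marriage market}, $N$ consists of $n$ men and $n$ women, and two agents are \textbf{compatible} if they are on different sides. In a \textbf{roommate problem} any two distinct agents are compatible. A \textbf{matching} is a partition of $N$ into compatible pairs. We write $ij$ for the pair $\{i,j\}$.

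Each agent $i$ has a strict ranking $\succ_i$ of the agents compatible with her. A \textbf{top set} of $\succ_i$ consists of the $k$ highest-ranked agents, for some $k\geq 0$. A profile is a list $\succ=(\succ_i)_{i\in N}$, and $\succ_{-i}$ omits the ranking of $i$. A matching is \textbf{efficient} if no other matching gives every agent a weakly better partner.

A \textbf{mechanism} $f$ maps each profile to a lottery over matchings. We write $f_i(S\mid\succ)$ for the probability that the partner of $i$ lies in $S$. The mechanism is \textbf{strategy-proof} if
\[
f_i(S\mid\succ)\geq f_i(S\mid\succ_i',\succ_{-i})
\]
for all $\succ$, $i$ and $\succ_i'$ and every top set $S$ of $\succ_i$. It is \textbf{ex-post efficient} if it only puts probability on efficient matchings. It is \textbf{symmetric} if it commutes with every renaming of the agents that preserves compatibility. In a marriage market these renamings include those that exchange the two sides.

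\begin{definition}
A mechanism $g$ \textbf{weakly dominates} $f$ if $g_i(S\mid\succ)\geq f_i(S\mid\succ)$ for all $\succ$ and $i$ and every top set $S$ of $\succ_i$. Agent $i$ \textbf{strictly gains} at $\succ$ if one of her inequalities is strict there. The mechanism $g$ \textbf{dominates} $f$ if it weakly dominates $f$ and some agent strictly gains at some profile.
\end{definition}

In a \textbf{serial dictatorship}, unmatched agents are called one after another, and each is matched with her favorite unmatched partner. Under \textbf{random serial dictatorship} each dictator is drawn uniformly from the agents who are still unmatched. If some pairs of a matching $\mu$ are formed by successive dictators, starting from the full market, then any matching that all agents weakly prefer to $\mu$ contains these pairs. So RSD is ex-post efficient. It is symmetric by construction. It is strategy-proof because an agent's report is used only when she is drawn.

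\section{Results and Approach}

\begin{theorem}\label{thm:main}
In every marriage market and every roommate problem with $n\geq4$, RSD is dominated by a strategy-proof, ex-post efficient and symmetric mechanism.
\end{theorem}

\begin{theorem}\label{thm:three}
In a marriage market with $n\leq3$, no strategy-proof and ex-post efficient mechanism is dominated by a strategy-proof mechanism.
\end{theorem}

\begin{corollary}
In a marriage market, RSD is dominated by a strategy-proof mechanism if and only if there are at least four couples.
\end{corollary}

We prove Theorem \ref{thm:main} here and Theorem \ref{thm:three} in Appendix \ref{app:three}. We begin with a market of eight agents.

\begin{definition}
A \textbf{casting} names the eight agents as \textbf{voters} $v_1,\dots,v_4$ and \textbf{helpers} $h_1,\dots,h_4$. In a marriage market we require that $h_1,h_2,v_3,v_4$ be on one side and $h_3,h_4,v_1,v_2$ on the other. The helpers are \textbf{ready} if the ranking of each $h_i$ begins with the compatible helpers $h_j$ with $j>i$, in decreasing order of $j$, and continues with $v_i$.
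\end{definition}

In any casting $h_i$ is compatible with $v_i$, and $h_l$ is compatible with $h_m$ exactly when $v_l$ is compatible with $v_m$. A \textbf{pairing} is a partition of $\{1,2,3,4\}$ into two pairs $\{l,m\}$ with $v_l$ and $v_m$ compatible. There are two pairings in a marriage market and three in a roommate problem. Each voter has a different partner in each of them. We say that $\pi'$ \textbf{beats} $\pi$ if all four voters prefer their partners in $\pi'$ to their partners in $\pi$.

For a pairing $\pi$ let $V_\pi=\{v_lv_m:\{l,m\}\in\pi\}$ and $H_\pi=\{h_lh_m:\{l,m\}\in\pi\}$. For pairings $\pi,\pi'$ and a pair $e=\{l,m\}$ of some pairing, define the matchings
\[
\omega=\{v_ih_i:i=1,\dots,4\},\qquad
\mu_e=\{v_lv_m,\,h_lh_m\}\cup\{v_ih_i:i\notin e\},\qquad
\nu_{\pi,\pi'}=H_\pi\cup V_{\pi'}.
\]
View each set of pairs as a $0$--$1$ vector indexed by pairs. If $\pi=\{e,e'\}$ then $\mu_e+\mu_{e'}=V_\pi+H_\pi+\omega$, and hence
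\begin{equation}\label{eq:identity}
\nu_{\pi,\pi'}+\omega-\mu_e-\mu_{e'}=V_{\pi'}-V_\pi .
\end{equation}
So moving probability from $\mu_e$ and $\mu_{e'}$ to $\nu_{\pi,\pi'}$ and $\omega$ exchanges the voters' partners and does nothing else.

\begin{example}
Let $h_1,h_2,v_3,v_4$ be men. The helpers are ready if their rankings begin
\[
h_1:\ h_4,h_3,v_1\qquad h_2:\ h_4,h_3,v_2\qquad h_3:\ v_3\qquad h_4:\ v_4 .
\]
Suppose $v_1$ and $v_3$ rank each other first, as do $v_2$ and $v_4$. RSD still sometimes matches $v_1$ with $v_4$, and sometimes $v_2$ with $v_3$. The dictators $h_1,h_3,h_2$ and the dictators $h_4,h_2,h_1$ produce, respectively,
\[
\{v_1v_4,\ h_1h_4,\ v_2h_2,\ v_3h_3\}\quad\text{and}\quad\{v_2v_3,\ h_2h_3,\ v_1h_1,\ v_4h_4\}.
\]
Each of these matchings is efficient. Yet an even lottery between them is dominated by an even lottery between
\[
\{v_1v_3,\ v_2v_4,\ h_1h_4,\ h_2h_3\}\quad\text{and}\quad\{v_1h_1,\ v_2h_2,\ v_3h_3,\ v_4h_4\}.
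\]
\end{example}

\begin{lemma}\label{lem:helpers}
Suppose the helpers are ready. Whatever the voters report:
\begin{enumerate}
\item[(a)] each $\mu_e$ is the outcome of a serial dictatorship, and RSD chooses it with probability at least $1/192$;
\item[(b)] $\omega$ is efficient;
\item[(c)] $\nu_{\pi,\pi'}$ is efficient if no pairing beats $\pi'$.
\end{enumerate}
\end{lemma}

\begin{proof}
A ready helper $h_i$ chooses $v_i$ if $v_i$ is free and no helper with a higher index is.

(a) Let $e=\{l,m\}$ with $l<m$. First call the helpers with index above $m$, in decreasing order. Each chooses the voter with her own index. Next call $h_l$, who chooses $h_m$. Finally call the remaining helpers in decreasing order. Again each chooses the voter with her own index. Three dictators have been called, and $v_l$ and $v_m$ are left. RSD draws these three dictators in this order with probability $\frac18\cdot\frac16\cdot\frac14=\frac1{192}$.

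(b) The dictators $h_4,h_3,h_2,h_1$ produce $\omega$.

(c) Write $\pi=\{\{l,4\},\{i,j\}\}$ with $i<j$. Called first, $h_l$ chooses $h_4$. Called next, $h_i$ chooses $h_j$. So any matching that all agents weakly prefer to $\nu_{\pi,\pi'}$ contains $H_\pi$. If it differs from $\nu_{\pi,\pi'}$, it matches the voters by a pairing that beats $\pi'$.
\end{proof}

In a roommate problem one pairing may beat a second and be beaten by the third. To retain ex-post efficiency we net out the votes. The \textbf{score} $s(\pi)$ is the number of pairings that $\pi$ beats less the number that beat $\pi$. The scores sum to zero and are at least $-2$. Since there are at most three pairings, a pairing with a positive score is unbeaten. Write $s^+$ and $s^-$ for the positive and negative parts of $s$, and let
\[
\tau(\pi,\pi')=\frac{s^-(\pi)\,s^+(\pi')}{\sum_{\rho}s^+(\rho)},
\]
with $\tau=0$ if all scores vanish. Then $\sum_{\pi'}\tau(\pi,\pi')=s^-(\pi)$ and $\sum_{\pi}\tau(\pi,\pi')=s^+(\pi')$.

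\begin{definition}
Given a casting $\lambda$, the mechanism $F^\lambda$ for eight agents coincides with RSD unless the helpers are ready. If they are ready, it modifies the lottery of RSD as follows. For all pairings $\pi=\{e,e'\}$ and $\pi'$, the probabilities of $\mu_e$ and $\mu_{e'}$ are each lowered by $\tau(\pi,\pi')/384$, and those of $\nu_{\pi,\pi'}$ and $\omega$ are each raised by this amount.
\end{definition}

\begin{lemma}\label{lem:eight}
$F^\lambda$ is well defined, ex-post efficient and strategy-proof, and it weakly dominates RSD. If the helpers are ready and some pairing beats another, all four voters strictly gain.
\end{lemma}

\begin{proof}
Each pair $e$ belongs to just one pairing $\pi$. So $\mu_e$ loses probability $s^-(\pi)/384\leq1/192$, which is feasible by Lemma \ref{lem:helpers}(a). The matchings that gain probability are efficient by parts (b) and (c).

By \eqref{eq:identity}, when the helpers are ready the probabilities of the pairs change by
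\begin{equation}\label{eq:change}
\frac1{384}\sum_\pi s(\pi)V_\pi=\frac1{384}\sum_{\pi'\text{ beats }\pi}(V_{\pi'}-V_\pi).
\end{equation}
A helper therefore receives her RSD lottery at every profile, and she cannot gain by misreporting. Each term on the right of \eqref{eq:change} moves probability from one partner of a voter to a partner she ranks higher. This proves the claims about dominance.

Now fix a voter and the reports of all others. Her lottery is her RSD lottery plus one transfer for each ordered pair $(\pi,\pi')$. That transfer is made exactly when the helpers are ready, the other three voters prefer $\pi'$ to $\pi$, and she reports that she does too. If she truly prefers $\pi'$, the transfer weakly raises the probability of each of her top sets. If not, it weakly lowers each of them. So for every top set, the truth maximizes the contribution of each transfer. It also maximizes the contribution of RSD.
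\end{proof}

\begin{definition}
For $n\geq4$, the \textbf{closing-vote mechanism} $\CV$ runs RSD until eight agents remain. It then draws a casting $\lambda$ of these agents uniformly at random and applies $F^\lambda$ to their rankings of one another.
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
$\CV$ is symmetric because the dictators and the casting are drawn uniformly. Consider any matching it can choose. A matching that all agents weakly prefer must contain the pairs formed by the early dictators. By Lemma \ref{lem:eight} it must then contain the last four pairs as well. So $\CV$ is ex-post efficient.

Fix an agent $i$. Her report is not used until she is drawn as a dictator or is among the last eight. So it has no effect on the probability of any history up to that point, including the histories in which someone else chooses her. As a dictator she does best by telling the truth. Among the last eight she does too, by Lemma \ref{lem:eight}. So $\CV$ is strategy-proof.

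RSD and $\CV$ agree until eight agents remain, and from then on $\CV$ is weakly better for everyone. Finally, fix eight agents and a casting of them, and split the other agents into compatible pairs. Take a profile at which the members of each such pair rank each other first, the helpers are ready, and one pairing beats another. With positive probability these eight agents are the last and this casting is drawn. So the four voters strictly gain.
\end{proof}

The profile in the last paragraph is special, but gains are not. An agent strictly gains as soon as one run of RSD leaves her among eight suitable agents, and in a large market there are many runs. We prove the following in Appendix \ref{app:large}.

\begin{theorem}\label{thm:large}
Draw all rankings in a marriage market independently and uniformly. For each agent, the probability that she strictly gains from replacing RSD by $\CV$ tends to one as $n\to\infty$.
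\end{theorem}

\section{The axioms}

The construction uses little about RSD beyond the matchings that it can choose. So it is no help to draw the dictators with unequal probabilities.

\begin{corollary}
Let $n\geq4$. Suppose $f$ is strategy-proof and ex-post efficient and, at each profile, gives positive probability to the outcome of every serial dictatorship. Then $f$ is dominated by a strategy-proof and ex-post efficient mechanism.
\end{corollary}

\begin{proof}
Fix a casting of eight agents and split the others into compatible pairs. Extend $\mu_e$, $\nu_{\pi,\pi'}$ and $\omega$ by these pairs. Modify $f$ only when the members of each such pair rank each other first and the helpers are ready, ignoring how they rank agents outside the eight. At these profiles, transfer probability as $F^\lambda$ does, but replace $1/384$ by half the smallest positive probability that $f$ ever assigns to a matching. The outside agents keep their lotteries at every profile, just as the helpers do. The proof of Lemma \ref{lem:eight} then applies.
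\end{proof}

Dominance and strategy-proofness cannot be separated in Theorem \ref{thm:three}. With three couples there are profiles at which the lottery of RSD is stochastically dominated \citep{br2023}. The theorem says that no strategy-proof mechanism can exploit them without hurting someone at some profile. The smallest roommate problem is simpler. With four agents, every matching that RSD can choose is some agent's favorite, so none can lose probability in an improvement. Among roommate problems, only the case of six agents is left open.

\subsection{Bounded invariance}

In a marriage market, call a mechanism \textbf{boundedly invariant} if the lottery of an agent $a$ does not change when an agent $k$ on the other side reorders the partners that she ranks below $a$. In balanced house allocation, no mechanism with the corresponding property that is strategy-proof and ex-post efficient is dominated by a strategy-proof and boundedly invariant mechanism \citep{be2025}. The next lemma shows that this is false when both sides have preferences.

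\begin{lemma}
In a marriage market, RSD and $\CV$ are boundedly invariant.
\end{lemma}

\begin{proof}
If $k$ is drawn as a dictator while $a$ is free, she makes the same choice under both reports. If she is drawn after $a$ is matched, her choice has no effect on $a$. This proves the claim for RSD. For $\CV$ it remains to consider the transfer \eqref{eq:change} when $k$ and $a$ are among the last eight and $a$ is a voter.

If $k$ is a voter, then $a$ is one of her two partners in the two pairings, so her vote is the same under both reports. If $k$ is a helper, her readiness depends only on her ranking down to her favorite voter. That voter is $a$ or is ranked above $a$, so her readiness is unchanged.
\end{proof}

\section{House Allocation}

Suppose now that $n$ agents share $n$ houses, which have no preferences. The definitions of strategy-proofness, ex-post efficiency and dominance carry over, with only the agents' welfare counted.

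Helpers are of no use here. Suppose $i$ ranks a house last and $j$ ranks it first. In a marriage market, $j$ may be chosen by someone else, and $i$ may be left with her worst partner. In house allocation nobody chooses $j$, and no efficient assignment gives the house to $i$. So a vote on a fixed exchange of two houses is never feasible for all reports of the two traders. The next theorem shows that more elaborate trades among three agents fail as well.

\begin{theorem}\label{thm:house}
Consider house allocation with $n$ agents and $n$ houses. Let $f$ be strategy-proof and ex-post efficient, and let $g$ be strategy-proof and weakly dominate $f$. Fix a set $K$ of at most three agents and the reports of all other agents. If $f$ and $g$ give the same lotteries to the agents outside $K$ whatever $K$ reports, then they also give the same lotteries to the agents in $K$.
\end{theorem}

The case in which $f$ is RSD and $K$ has two members is Proposition 4 of \citet{cp2026}. The proof is in Appendix \ref{app:house}. We do not know whether the theorem holds for $K$ of any size. If it does, RSD is undominated in every balanced house allocation problem.

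\begin{thebibliography}{99}\footnotesize
\bibitem[Bade and Root(2023)]{br2023} Bade, S. and J. Root (2023): ``Royal Processions: Incentives, Efficiency and Fairness in Two-sided Matching,'' arXiv:2301.13037.
\bibitem[Basteck and Ehlers(2025)]{be2025} Basteck, C. and L. Ehlers (2025): ``On (Constrained) Efficiency of Strategy-Proof Random Assignment,'' \emph{Econometrica}, 93, 569--595.
\bibitem[Ben Zaquen and Holzman(2026)]{bh2026} Ben Zaquen, M. and R. Holzman (2026): ``The Domain of RSD Characterization by Efficiency, Symmetry, and Strategy-Proofness,'' arXiv:2602.01224.
\bibitem[Bogomolnaia and Moulin(2001)]{bm2001} Bogomolnaia, A. and H. Moulin (2001): ``A New Solution to the Random Assignment Problem,'' \emph{Journal of Economic Theory}, 100, 295--328.
\bibitem[Cs\'aji and Pej\'o(2026)]{cp2026} Cs\'aji, G. and B. Pej\'o (2026): ``Improving Random Serial Dictatorship through Correlated Lotteries,'' arXiv:2612.20677.
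\bibitem[Erdil(2014)]{erdil2014} Erdil, A. (2014): ``Strategy-Proof Stochastic Assignment,'' \emph{Journal of Economic Theory}, 151, 146--162.
\bibitem[Gale and Shapley(1962)]{gs1962} Gale, D. and L. S. Shapley (1962): ``College Admissions and the Stability of Marriage,'' \emph{American Mathematical Monthly}, 69, 9--15.
\bibitem[Gibbard(1977)]{gibbard1977} Gibbard, A. (1977): ``Manipulation of Schemes that Mix Voting with Chance,'' \emph{Econometrica}, 45, 665--681.
\bibitem[Manea(2009)]{manea2009} Manea, M. (2009): ``Asymptotic Ordinal Inefficiency of Random Serial Dictatorship,'' \emph{Theoretical Economics}, 4, 165--197.
\bibitem[Root and Ahn(2020)]{ra2020} Root, J. and D. S. Ahn (2020): ``Incentives and Efficiency in Constrained Allocation Mechanisms,'' arXiv:2006.06776.
\bibitem[Roth(1982)]{roth1982} Roth, A. E. (1982): ``The Economics of Matching: Stability and Incentives,'' \emph{Mathematics of Operations Research}, 7, 617--628.
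\bibitem[Zhou(1990)]{zhou1990} Zhou, L. (1990): ``On a Conjecture by Gale about One-Sided Matching Problems,'' \emph{Journal of Economic Theory}, 52, 123--135.
\end{thebibliography}

\appendix

\section{The proof of Theorem \ref{thm:three}}\label{app:three}

\subsection{Gains}\label{app:gains}

Fix strategy-proof mechanisms $f$ and $g$, where $f$ is ex-post efficient and $g$ weakly dominates $f$. We must show that all agents receive the same lotteries under both.

If $S$ is a top set of two rankings of $i$, strategy-proofness in both directions shows that the two reports give $S$ the same probability. So we may define the \textbf{gain}
\[
D_i(S;\succ_{-i})=g_i(S\mid\succ)-f_i(S\mid\succ)\geq0,
\]
where $\succ_i$ is any ranking with top set $S$. The gain is zero if $S$ is empty or contains all partners. We omit $\succ_{-i}$ when it is clear, and we write $S+j$ and $S-j$ for $S\cup\{j\}$ and $S\setminus\{j\}$.

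Let $x(i,j)$ be the probability of the pair $ij$ under $g$ less its probability under $f$. These numbers sum to zero for each agent. If $U$ is the set that $i$ ranks above $j$, then
\begin{equation}\label{eq:x}
x(i,j)=D_i(U+j)-D_i(U).
\end{equation}
In particular $x(i,j)\geq0$ if $i$ ranks $j$ first, and $x(i,j)\leq0$ if $i$ ranks $j$ last.

Agent $i$ is \textbf{active} at a profile if her lottery changes there. This holds exactly when $D_i(S)>0$ for one of her top sets. A profile is active if some agent is. An active profile has at least two active agents on each side. We use the following facts throughout.

\begin{itemize}
\item[(F1)] If $D_i(S)>0$, then $i$ is active under every ranking with top set $S$.
\item[(F2)] If $j$ ranks $i$ first, then $D_i(S+j)\geq D_i(S)$ for all $S$. If $j$ ranks $i$ last, then $D_i(S-j)\geq D_i(S)$ for all $S$.
\item[(F3)] Suppose $D_i(S)=0$ for all $S$ that omit $j$. Then $x(i,j)\geq0$ under every ranking of $i$. If $i$ is active, she has a ranking under which $x(i,j)>0$.
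\item[(F4)] If $x(i,j)<0$, some efficient matching contains $ij$.
\end{itemize}

Fact (F1) is the definition of the gain. Facts (F2) and (F3) follow from \eqref{eq:x}; for the last part of (F3), take $S$ with $D_i(S)>0$ and let $i$ rank $S$ first, with $j$ at the bottom of $S$. Fact (F4) holds because $f$ must give $ij$ positive probability.

The case $n=1$ is trivial. If $n=2$, then at an active profile probability moves from one matching to the other, and all four agents prefer the second. This contradicts (F4). For the rest of this appendix let $n=3$, and suppose that some profile is active. We write $x_{ij}$ for $x(m_i,w_j)$.

\subsection{A couple who rank each other first}

\begin{lemma}\label{lem:mutual}
At some active profile, a man and a woman rank each other first.
\end{lemma}

\begin{proof}
Suppose not. Then no active agent is ranked first by anyone. Otherwise, by (F1) and (F2), she could rank that admirer first and stay active.

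Take an active profile, and say that $m_3$ ranks $w_3$ first. Keep his report fixed, so that $w_3$ is never active. Among the active profiles with this report, choose one at which as many of $m_1,m_2$ as possible rank $w_3$ last. One of these two men is active, say $m_1$. Since $x_{13}=0$ whatever he reports, \eqref{eq:x} shows that his gain on a set does not depend on whether it contains $w_3$. So he can rank $w_3$ last and stay active, and by the choice of the profile he already does. As he is active and $x_{13}=0$, the probability of his first choice rises. That woman is active and is ranked first by $m_1$, a contradiction.
\end{proof}

Say that $m_3$ and $w_3$ rank each other first at some active profile. Call $m_1$ or $m_2$ \textbf{distant} if he ranks $w_3$ last, and $w_1$ or $w_2$ distant if she ranks $m_3$ last. Among the active profiles at which $m_3$ and $w_3$ rank each other first, choose one whose set $Z$ of distant agents is as large as possible. Let $\Omega$ be the set of all profiles at which $m_3$ and $w_3$ rank each other first and all members of $Z$ are distant.

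Suppose $m_i\notin Z$ with $i\neq3$. On $\Omega$ he has no gain on any set that omits $w_3$, since otherwise he could become distant and stay active. So (F3) applies to $m_i$ and $w_3$. The same holds with the sides exchanged. Moreover $x_{33}\geq0$ on $\Omega$, while $x_{i3}\leq0$ for $m_i\in Z$ and $x_{3j}\leq0$ for $w_j\in Z$.

We also note the following consequence of efficiency, which again holds with the sides exchanged.
\begin{itemize}
\item[(E)] At a profile in $\Omega$, suppose an efficient matching pairs a distant man $m$ with $w_3$. Then the partner of $m_3$ prefers $m_3$ to $m$.
\end{itemize}
If she did not, all four agents would gain by forming the pair $m_3w_3$ and matching her with $m$.

\begin{lemma}
$Z$ consists of one man and one woman.
\end{lemma}

\begin{proof}
Suppose $Z$ contains no man. Then on $\Omega$ the numbers $x_{13},x_{23},x_{33}$ are nonnegative, so they all vanish. By (F3), neither $m_1$ nor $m_2$ is active anywhere on $\Omega$. This contradicts the fact that an active profile has two active men. So $Z$ contains a man, and likewise a woman.

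Suppose $Z$ contains both $w_1$ and $w_2$. By (E) and (F4), $x_{i3}=0$ on $\Omega$ for each $m_i\in Z$. So again $x_{13}=x_{23}=x_{33}=0$, and by (F3) a man outside $Z\cup\{m_3\}$ is never active on $\Omega$. Since $x_{31},x_{32}\leq0$, these vanish too. At an active profile in $\Omega$, probability therefore moves from one way of pairing $m_1,m_2,w_1,w_2$ to the other. All four are active, so they all belong to $Z$ and prefer the second way. By (E) every efficient matching contains $m_3w_3$. So no efficient matching contains a pair that loses probability, which contradicts (F4). In the same way $Z$ cannot contain both men.
\end{proof}

\subsection{The remaining case}

Say that $Z=\{m_1,w_2\}$. The situation is unchanged if we exchange $m_1$ with $w_2$, $m_2$ with $w_1$ and $m_3$ with $w_3$, and ``by symmetry'' refers to this exchange. On $\Omega$ we have
\[
x_{13}\leq0,\qquad x_{32}\leq0,\qquad x_{23}\geq0,\qquad x_{31}\geq0,\qquad x_{33}\geq0 .
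\]
By (E) and (F4):
\begin{itemize}
\item[($\alpha$)] If $x_{13}<0$, then $\{m_1w_3,m_2w_2,m_3w_1\}$ is efficient and $w_1$ prefers $m_3$ to $m_1$.
\item[($\beta$)] If $x_{32}<0$, then $\{m_1w_1,m_2w_3,m_3w_2\}$ is efficient and $m_2$ prefers $w_3$ to $w_2$.
\end{itemize}

\begin{lemma}\label{lem:signs}
On $\Omega$ we have $x_{11}\leq0$ and $x_{22}\leq0$, and $m_2$ is active only if he prefers $w_3$ to $w_2$. Every active profile in $\Omega$ has $x_{12}>0$.
\end{lemma}

\begin{proof}
Suppose $D_{w_1}(\{m_1,m_3\})>0$ at a profile in $\Omega$, and let $w_1$ report $m_1,m_3,m_2$. Then $x_{21}<0$, so $m_2$ is active. By (F3) he can change his report so that $x_{23}>0$. Then $x_{13}<0$, which contradicts ($\alpha$). So any set on which $w_1$ has a gain contains $m_3$ and omits $m_1$, and \eqref{eq:x} gives $x_{11}\leq0$. By symmetry, any set on which $m_2$ has a gain contains $w_3$ and omits $w_2$. This gives $x_{22}\leq0$ and the claim about $m_2$.

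Since $x_{11},x_{13}\leq0$, we have $x_{12}\geq0$. Suppose $x_{12}=0$. The signs established so far then show, in turn, that $m_1$, $w_2$, $w_3$ and $m_3$ are inactive. So the profile is not active.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Take an active profile in $\Omega$. Since $x_{12}>0$, the man $m_1$ has a gain on $\{w_2\}$ or on $\{w_1,w_2\}$. So he can report $w_2,w_1,w_3$ and stay active. The new profile again has $x_{12}>0$, so $w_2$ can then report $m_1,m_2,m_3$ and stay active. Fix these two reports.

Since $m_1$ ranks $w_3$ last, (F2) shows that if $w_3$ is active she can report $m_3,m_2,m_1$ and stay active. By symmetry, if $m_3$ is active he can report $w_3,w_1,w_2$ and stay active. Call these reports standard. Among the active profiles in $\Omega$ with the fixed reports of $m_1$ and $w_2$, choose one at which as many of $m_3,w_3$ as possible make standard reports. Fix these standard reports as well, and let $\Omega'\subseteq\Omega$ be the set of profiles with all the reports fixed so far. On $\Omega'$, each of $m_3$ and $w_3$ is active only under the standard report.

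Suppose $x_{13}<0$ at a profile in $\Omega'$. Then $w_3$ is active, so she prefers $m_2$ to $m_1$. Also $m_1$ prefers $w_2$ to $w_3$, and $w_2$ prefers $m_1$ to $m_2$. The matching in ($\alpha$) is efficient, so $m_2$ must prefer $w_2$ to $w_3$. Then $x_{22}=0$ by Lemma \ref{lem:signs}, and $x_{32}=0$ by ($\beta$). Hence $x_{12}=0$, although the profile is active. This contradicts Lemma \ref{lem:signs}. So $x_{13}=0$ on $\Omega'$, and by symmetry $x_{32}=0$ on $\Omega'$.

Now take an active profile in $\Omega'$. Since $x_{12}>0$ and $x_{32}=0$, we have $x_{22}<0$, so $m_2$ is active. By (F3) he can change his report so that $x_{23}>0$. The new profile lies in $\Omega'$ and has $x_{13}<0$, a contradiction.
\end{proof}

\section{The proof of Theorem \ref{thm:large}}\label{app:large}

Since $\CV$ and RSD are symmetric, it suffices to consider one man $m$. Generate the ranking of each woman from independent uniform scores in $[0,1]$, one for each man. Fix $\delta\in(0,1/2)$ and an integer $r$. For large $n$, fix $r$ disjoint triples $T_1,\dots,T_r$ of men other than $m$.

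In \textbf{trial} $j$, all men outside $T_j+m$ are called as dictators in a fixed order, starting with those in the other triples. Let $Y_j$ be the set of four women left. RSD follows this sequence with positive probability. So by Lemma \ref{lem:eight}, $m$ strictly gains if the eight remaining agents have a casting in which he is a voter, the helpers are ready and one pairing beats the other.

Let $G$ be the event that the $3r$ men in the triples have distinct first choices and that, for each $j$, no man in $T_j$ has his first choice in $Y_j$. Since $Y_j$ does not depend on the rankings of $T_j$,
\[
\Pr(\text{not }G)\leq\frac{9r^2}{2n}+\frac{12r}{n}.
\]
Call trial $j$ \textbf{good} if all four women in $Y_j$ give $m$ a score in $[\delta,1-\delta]$. Since $Y_j$ does not depend on the scores, a trial fails to be good with probability at most $8\delta$. By Markov's inequality, at least half of the trials are good with probability at least $1-16\delta$.

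Now condition on the first choices of the men in the triples, on the rankings of all other men, and on the scores given to $m$. This information determines whether $G$ holds. On $G$ it also determines every $Y_j$ and which trials are good. In trial $j$, cast $m$ as $v_3$ and the men in $T_j$ as $v_4,h_1,h_2$. Cast the women in $Y_j$ in decreasing order of $m$'s preference as $v_1,v_2,h_3,h_4$. The trial \textbf{succeeds} if the rankings among these eight agents satisfy the following:
\begin{itemize}
\item the rankings of $h_1$ and $h_2$ begin $h_4,h_3,v_1$ and $h_4,h_3,v_2$, and $v_4$ prefers $v_2$ to $v_1$;
\item $v_1$ prefers $v_3$ to $v_4$, and $v_2$ prefers $v_4$ to $v_3$;
\item $h_3$ ranks $v_3$ first, and $h_4$ ranks $v_4$ first.
\end{itemize}
In that case the helpers are ready and $\{\{1,3\},\{2,4\}\}$ beats $\{\{1,4\},\{2,3\}\}$, so $m$ strictly gains.

On $G$, the men in $T_j$ rank $Y_j$ uniformly and independently, so the first condition has probability $\frac1{24}\cdot\frac1{24}\cdot\frac12=\frac1{1152}$. In a good trial the second has probability at least $\delta^2$ and the third at least $\delta^6$. The three conditions are independent. Different trials are also conditionally independent, because trial $j$ depends only on the rankings of $T_j$ and on the scores given to $T_j$. So the probability that $m$ does not strictly gain is at most
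\[
\frac{9r^2}{2n}+\frac{12r}{n}+16\delta+\Big(1-\frac{\delta^8}{1152}\Big)^{r/2}.
\]
Let $n\to\infty$, then $r\to\infty$, and then $\delta\to0$. \qed

\section{The proof of Theorem \ref{thm:house}}\label{app:house}

\subsection{Barters}

A \textbf{barter} among a set of agents over a finite set $O$ of objects consists of numbers $D_i(S;\succ_{-i})\geq0$ for $S\subseteq O$, with two properties. First, $D_i(\emptyset)=D_i(O)=0$. Second, if $x(i,a)$ is defined by \eqref{eq:x}, then $\sum_ix(i,a)=0$ for every object $a$ at every profile. We define activity as in Appendix \ref{app:gains}. Facts (F1) and (F3) continue to hold, and an active profile has at least two active agents. If $S$ is a top set for all agents, their gains on $S$ sum to zero, so
\begin{equation}\label{eq:common}
D_i(S)=0\quad\text{for all }i.
\end{equation}

We often \textbf{remove} an object $z$. Consider a class of profiles in which some agents rank $z$ first, some rank it last, and any others have fixed reports and are never active. Suppose $x(i,z)=0$ for all $i$ on this class. Then the first two groups form a barter over $O-z$. The gain on $T\subseteq O-z$ is $D_i(T+z)$ for an agent who ranks $z$ first, and $D_i(T)$ for one who ranks it last. The new barter is nonzero if the class contains an active profile.

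In particular we may remove $z$ from the class in which everyone ranks it last, since there the numbers $x(i,z)$ are nonpositive and sum to zero. We also have
\begin{equation}\label{eq:lift}
D_i(T+z)\geq D_i(T)\quad\text{if all agents other than $i$ rank $z$ last.}
\end{equation}
To see this for $z\notin T$, let $i$ rank $z$ directly after $T$. Then $x(j,z)\leq0$ for all $j\neq i$, so $x(i,z)\geq0$.

Under the hypotheses of Theorem \ref{thm:house}, the gains of the agents in $K$ form a barter over the houses. It satisfies the following condition.
\begin{itemize}
\item[(C)] $D_i(S)=0$ if each object outside $S$ is ranked first by some agent other than $i$.
\end{itemize}
Indeed, let $i$ rank $S$ first, and suppose an assignment gives her a house $b_0\notin S$. An agent other than $i$ who ranks $b_0$ first holds some house $b_1$. If $b_1\notin S$, an agent other than $i$ who ranks $b_1$ first holds some $b_2$, and so on. Each agent has just one first choice and $b_0$ is held by $i$, so these houses are distinct. The sequence therefore ends in $S$. Giving its last house to $i$, and their first choices to the other agents in it, is a Pareto improvement. So $f$ already gives $S$ probability one.

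It suffices to show that every barter among at most three agents that satisfies (C) is zero. This is trivial for one agent.

\subsection{The case of two agents}

\begin{lemma}\label{lem:two}
In a nonzero barter between agents $1$ and $2$, there are an object $b$ and a ranking $\succ_2$ with first choice $b$ such that $D_1(O-b;\succ_2)>0$.
\end{lemma}

\begin{proof}
We use induction on $|O|$. There is no nonzero barter over a single object. Agent $1$ has a gain on some set, so there are an object $z$ and an active profile at which she ranks $z$ last.

Suppose both agents rank $z$ last at some active profile. Remove $z$. By induction, $D_1(O-z-b;\succ_2)>0$ for a ranking $\succ_2$ with $b$ first and $z$ last. Now \eqref{eq:lift} gives the claim.

Otherwise, whenever agent $1$ ranks $z$ last, agent $2$ has no gain on sets that omit $z$. For some such ranking of agent $1$ and some $S\ni z$, we have $D_2(S)>0$. Let $\succ_2^*$ list $S-z$, then $z$, then $O\setminus S$. The balance for $z$ gives
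\[
D_2(S;\succ_1)=D_1(O-z;\succ_2^*)\quad\text{for every $\succ_1$ with $z$ last.}
\]
The right side does not depend on $\succ_1$, so it is a constant $c>0$. Let $\succ_1$ list $S-z$, then $O\setminus S$, then $z$. Let $\succ_2$ list $z$, then $S-z$, then $O\setminus S$. At this profile agent $2$ gains $c$ on $S$, so
\[
-c=\sum_{a\in S}x(1,a)=D_1(S-z;\succ_2)-D_1(O-z;\succ_2).
\]
Hence $D_1(O-z;\succ_2)>0$, and $\succ_2$ ranks $z$ first.
\end{proof}

\subsection{The case of three agents}

Call a barter among agents $1,2,3$ \textbf{split} if it satisfies the following two conditions.
\begin{itemize}
\item[(S1)] $D_1(S;\succ_2,\succ_3)=A(S;\succ_3)+B(S;\succ_2)$ for some functions $A,B\geq0$.
\item[(S2)] $D_i(S)=0$ if each object outside $S$ is ranked first by an agent in $\{2,3\}\setminus\{i\}$.
\end{itemize}

\begin{lemma}\label{lem:split}
Every split barter is zero.
\end{lemma}

\begin{proof}
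Take a nonzero split barter with $|O|$ minimal. If agent $1$ were never active, we could fix her report and apply Lemma \ref{lem:two} to agents $2$ and $3$, contradicting (S2). So agent $1$ ranks some object $y$ last at an active profile.

For every object $b$, letting agent $2$ rank $b$ first shows that $A(O-b;\cdot)=0$. Likewise $B(O-b;\cdot)=0$. So $x(1,y)=0$ whenever agent $1$ ranks $y$ last.

Among the active profiles at which agent $1$ ranks $y$ last, choose one at which the set $Z$ of agents who do so is as large as possible. Let $\Omega$ be the class of profiles at which all members of $Z$ rank $y$ last. On $\Omega$, an agent outside $Z$ has no gain on sets that omit $y$.

\textbf{Case 1: $Z=\{1,2,3\}$.} Remove $y$. The smaller barter satisfies (S1), and it satisfies (S2) by \eqref{eq:lift}. This contradicts minimality.

\textbf{Case 2: $Z=\{1\}$.} On $\Omega$ we have $x(1,y)=0$ and $x(2,y),x(3,y)\geq0$, so all three vanish. By (F3), agents $2$ and $3$ are never active on $\Omega$, a contradiction.

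In the remaining cases we may assume that $Z=\{1,2\}$.

\textbf{Case 3: agent $3$ is never active on $\Omega$.} Fix her report $\succ_3$ at an active profile in $\Omega$ and remove $y$. By Lemma \ref{lem:two} there is a ranking $\succ_2$ with first choice $b$ such that $A(T;\succ_3)+B(T;\succ_2)>0$, where $T=O-y-b$. But $B(T;\succ_2)=0$, as we see from (S2) by letting agent $3$ rank $y$ first. And $A(T;\succ_3)=0$, as we see from \eqref{eq:common} in the two-agent barter by giving agent $2$ a ranking with top set $T$. This is a contradiction.

\textbf{Case 4: agent $3$ is active somewhere on $\Omega$.} Her gain is on a set containing $y$, so she can rank $y$ first and stay active. When she does, $x(2,y)=0$ by (S2), so we may remove $y$. This gives a nonzero barter over $O'=O-y$.

For $T\subseteq O'$, fix a ranking $\succ_3^T$ that lists $T$ and then $y$. The balance for $y$ shows that on $\Omega$
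\[
D_3(T+y;\succ_1,\succ_2)=D_2(O-y;\succ_1,\succ_3^T).
\]
So in the barter over $O'$ the gain of agent $3$ is a function $E(T;\succ_1)$ that does not depend on $\succ_2$. From now on all sets and rankings refer to $O'$. Since agent $3$ ranks $y$ first, (S2) gives, for every $b\in O'$,
\begin{equation}\label{eq:AB}
A(O'-b;\cdot)=0,\qquad B(O'-b;\succ_2)=0\ \text{ if $\succ_2$ ranks $b$ first.}
\end{equation}

By \eqref{eq:common}, $A(T;\succ_3)=0$ if $T$ is a top set of $\succ_3$, and $E(T;\succ_1)=0$ if $T$ is a top set of $\succ_1$. So at profiles with $\succ_3=\succ_1$, agent $3$ is inactive and the trade of agent $1$ is the one determined by $B$. Hence $B$, together with the gains of agent $2$ at these profiles, forms a barter between agents $1$ and $2$. Lemma \ref{lem:two} and \eqref{eq:AB} imply that $B=0$.

Now the trades of agents $1$ and $3$ do not depend on $\succ_2$, so neither does the trade of agent $2$. Since she may rank any object $a$ first, $x(2,a)\geq0$ for all $a$. These numbers sum to zero, so agent $2$ is never active. Then $A$ and $E$ form a nonzero barter between agents $1$ and $3$, and Lemma \ref{lem:two} contradicts \eqref{eq:AB}.
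\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:house}]
For two agents, Lemma \ref{lem:two} and (C) give the result. So take a nonzero barter among three agents that satisfies (C), with $|O|$ minimal. There is no active profile at which all three rank the same object last. Otherwise we could remove that object, and by \eqref{eq:lift} the smaller barter would satisfy (C).

Let $z$ be some agent's first choice at an active profile. Among the active profiles at which someone ranks $z$ first, choose one at which the set $Z$ of agents who rank $z$ last is as large as possible. Say that agent $1$ ranks $z$ first there. Let $\Omega$ be the class in which agent $1$ ranks $z$ first and all members of $Z$ rank it last.

On $\Omega$ we have $x(i,z)=0$ for $i\in Z$ by (C), and $x(1,z)\geq0$. Any other agent has no gain on sets that omit $z$, so (F3) applies to her. Hence $x(i,z)=0$ for all $i$, and only the agents in $Z+1$ can be active on $\Omega$. In particular $Z$ is not empty. If $Z$ has one member, fix the report of the third agent at an active profile in $\Omega$ and remove $z$. Lemma \ref{lem:two} then contradicts (C).

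So $Z=\{2,3\}$. Remove $z$. The resulting nonzero barter satisfies (S2), because (C) holds and agent $1$ ranks $z$ first. For $T\subseteq O-z$, fix a ranking $\succ_1^T$ that lists $T$ and then $z$. When agents $2$ and $3$ rank $z$ last we have $D_1(T)=0$, since otherwise all three could rank $z$ last at an active profile. The balance for $z$ therefore gives
\[
D_1(T+z;\succ_2,\succ_3)=D_2(O-z;\succ_1^T,\succ_3)+D_3(O-z;\succ_1^T,\succ_2).
\]
This is (S1). The barter is split and nonzero, which contradicts Lemma \ref{lem:split}.
\end{proof}

\end{document}
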